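\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\nb}{\overline{n}}
\newcommand{\rb}{\overline{r}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ini}{\mathrm{ini}}

\title{Inhibitory time-elapsed model, a short proof of convergence without non-degeneracy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time-elapsed model describes an assembly of neurons whose discharge rate depends on their age and on the total activity. Perthame, Rieutord and Salort proved that, under instantaneous inhibition of any strength, solutions converge to the steady state if the rate is bounded from below, or strictly decreasing in the activity at a suitable age.

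We give a short proof of this theorem. At each time, inhibition feeds only one of the two signs of the deviation from equilibrium, while both signs carry the same mass. With the Duhamel formula, this gives exponential decay in a few lines. The same formula, read as a scalar renewal equation, handles rates which may vanish. No regularisation or compactness is used, and strict monotonicity is not needed: solutions converge whenever a steady state exists.

The periodic limit for large delays follows from the same estimate.
\end{abstract}

\noindent{\makebox[1in]\hrulefill}

\section{Introduction}

\paragraph{The equation and the assumptions.}
Let $n(t,x)$ be the density of neurons whose last discharge occurred at time $t-x$, and let $I(t)$ be the flux of discharges. The time-elapsed model reads
\begin{equation}\label{eq:E}
\left\{
\begin{aligned}
&\partial_t n+\partial_x n+r(x,I(t))\,n=0,\qquad t,\,x\geq 0,\\
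&n(t,0)=I(t)=\int_0^\infty r(x,I(t))\,n(t,x)\,dx,\\
&n(0,\cdot)=n_\ini .
\end{aligned}
\right.
\end{equation}
Throughout, $n_\ini$ is an arbitrary probability density. The rate $r$ is a Borel function such that, for $x\geq0$ and $I,J\in[0,r_M]$,
\begin{equation}\label{as:r}
0\leq r(x,I)\leq r_M,\qquad |r(x,I)-r(x,J)|\leq\gamma\,|I-J|,
\end{equation}
with no restriction on the size of $\gamma$. The network is called inhibitory when
\begin{equation}\label{as:inh}
I\mapsto r(x,I)\ \text{ is non-increasing for each } x\geq 0 .
\end{equation}
With a transmission delay $d>0$ and a past activity $I_\ini\in[0,r_M]$, the model becomes
\begin{equation}\label{eq:Ed}
\left\{
\begin{aligned}
&\partial_t n+\partial_x n+r(x,I(t-d))\,n=0,\qquad t,\,x\geq 0,\\
&n(t,0)=I(t)=\int_0^\infty r(x,I(t-d))\,n(t,x)\,dx,\\
&n(0,\cdot)=n_\ini,\qquad I=I_\ini\ \text{ on }[-d,0).
\end{aligned}
\right.
\end{equation}
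A solution is a curve of probability densities $n\in C([0,\infty);L^1(0,\infty))$ which satisfies the transport equation along characteristics. We write $u_\pm=\max(\pm u,0)$, we denote by $\|\cdot\|_1$ the $L^1$ norm in $x$ (the total variation for measures), and we set
\[
R(x,J)=\int_0^x r(y,J)\,dy,\qquad \Phi(J)=\Big(\int_0^\infty e^{-R(x,J)}dx\Big)^{-1}.
\]

\paragraph{Main results.}
Steady states $(\nb,\Ib)$ are always understood with mass one.

\begin{theorem}[Convergence under inhibition]\label{th:main}
Assume \eqref{as:r}, \eqref{as:inh}, and let $n$ solve Eq.~\eqref{eq:E}. There is at most one steady state, and there is one if $\int_0^\infty e^{-R(x,r_M)}dx<\infty$.
\begin{itemize}
\item[(i)] If $r\geq r_0>0$, then the steady state exists and
\[
\|n(t)-\nb\|_1\leq e^{-r_0t}\,\|n_\ini-\nb\|_1 ,\qquad t\geq0 .
\]
\item[(ii)] Whenever the steady state exists, $\|n(t)-\nb\|_1$ decreases to $0$ as $t\to\infty$.
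\end{itemize}
In both cases, $|I(t)-\Ib|\leq \frac{r_M}{2}\|n(t)-\nb\|_1$.
\end{theorem}

This contains the main theorem of Perthame, Rieutord and Salort \cite[Theorems 1.1 and 2.4]{PRS}. Part (i) is their statement, with the same rate and constant. They obtain (ii) under the integrability condition above, a weighted bound on $\partial_I R$, and the assumption that $r(x_*,\cdot)$ is strictly decreasing for some $x_*$ interior to the support of $r(\cdot,\Ib)$. Here the last two conditions are removed, and the first only serves to produce $\nb$.

Their second result \cite[Theorem 1.2]{PRS} is also recovered, with strong inhibition expressed as in \cite[Proposition 3.6]{PRS}.

\begin{theorem}[Oscillations for large delays]\label{th:delay}
Assume \eqref{as:r}, \eqref{as:inh}, $r\geq r_0>0$ and $\Phi'(\Ib)<-1$. Then $\Phi$ exchanges two values $I^-<\Ib<I^+$. For $I_\ini\in\{I^-,I^+\}$, there is a $2d$-periodic function $n_{\mathrm{per}}$, alternating between the profiles $\Phi(I^\pm)e^{-R(\cdot,I^\pm)}$, such that the solution of Eq.~\eqref{eq:Ed} satisfies, for all $A>0$,
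\[
\frac1d\int_0^{Ad}\|n(t)-n_{\mathrm{per}}(t)\|_1\,dt\to0\qquad\text{as } d\to\infty .
\]
\end{theorem}

\paragraph{Earlier work and origin of the method.}
Relaxation for Eq.~\eqref{eq:E} was first studied in perturbative regimes, by entropy methods \cite{PPS1,PPS2}, spectral analysis \cite{MQW} and Doeblin's theorem \cite{CY}. Volterra inequalities are used in \cite{CCT} for weak coupling with delay. For strong inhibition, convergence was proved in \cite{TCPS} when $r=\varphi(I)\mathbf 1_{x>\sigma}$, and the case of a general rate is recorded there as a conjecture. The large delay limit goes back to the pseudo-equilibria of \cite{CCR}. The analogous questions for the integrate-and-fire equation are treated, by other methods, in \cite{Bha,RS}.

The closest work is \cite{PRS}, which discovered that inhibition makes the flow non-expansive in $L^1$, and whose proof is the only one we know for general rates. For (i), it computes the dissipation of the $L^1$ distance between two solutions through a regularised absolute value. For (ii), it continues with a regularisation of the data, a bound on $\partial_tn$, Lipschitz estimates on the activity and on the dissipation, a compactness argument, and an analysis of the limiting solutions defined for all times.

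We avoid all these steps. The deviation $n-\nb$ is transported and damped at the fixed rate $r(\cdot,\Ib)$, with a source which has a single sign at each time. Since its positive and negative parts have equal mass, we may always estimate the one which receives nothing. This proves (i). For (ii), the total mass of the source solves a scalar renewal equation, in which positive and negative contributions have to cancel.

Several ingredients are classical. It is standard to view the difference of two solutions as the solution of a linear equation. The link between order, mass conservation and $L^1$ contraction is that of Crandall and Tartar \cite{CT}. Cancellation of overlapping positive and negative parts is Doeblin's idea, applied to renewal equations in \cite{Gab,CY}, and the spreading of convolution powers comes from renewal theory \cite{Asm}. No result from these works, or from \cite{PRS}, is used in the proofs.

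\paragraph{Organisation of the paper.}
Section~\ref{sec:inh} contains the whole proof of Theorem~\ref{th:main}. Delays are considered in Section~\ref{sec:delay}. The appendix constructs the solutions.

\section{The inhibitory model without delay}\label{sec:inh}

In this section, \eqref{as:r} and \eqref{as:inh} are in force.

\subsection{The steady state}

A steady state is necessarily of the form $\nb=\Ib e^{-R(\cdot,\Ib)}$ with
\[
M(\Ib)=1,\qquad\text{where}\quad M(J)=J\int_0^\infty e^{-R(x,J)}dx .
\]
Conversely, $M(\Ib)=1$ forces $R(\infty,\Ib)=\infty$, so that the boundary condition $\int r(x,\Ib)\nb\,dx=\Ib$ holds. By \eqref{as:inh}, $M$ is strictly increasing where it is finite, which gives uniqueness. If $e^{-R(\cdot,r_M)}$ is integrable, in particular if $r\geq r_0>0$, then $M$ is continuous on $[0,r_M]$ by dominated convergence. As $M(0)=0$ and $M(r_M)\geq1$, existence follows.

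\subsection{A one-sided estimate}

From now on we suppose that $\nb$ exists. We set $\rb=r(\cdot,\Ib)$, $\Rb=R(\cdot,\Ib)$ and $w=n-\nb$. Since $w$ has integral zero, we may define
\[
D(t)=\int_0^\infty w_+\,dx=\int_0^\infty w_-\,dx=\frac12\|w(t)\|_1,\qquad F(t)=\int_0^\infty\rb\,w\,dx .
\]
These two functions are continuous and $|F|\leq r_MD\leq r_M$. Subtracting the equations for $n$ and $\nb$ gives
\begin{equation}\label{eq:w}
\partial_tw+\partial_xw+\rb\,w=g:=\big(\rb-r(x,I(t))\big)\,n,\qquad w(t,0)=j(t):=I(t)-\Ib .
\end{equation}
We gather the two sources in the measure $\mu(t)=j(t)\delta_0+g(t,x)\,dx$. By the definition of $I(t)$, its integral is
\begin{equation}\label{eq:F}
j(t)+\int_0^\infty g(t,x)\,dx=F(t).
\end{equation}
Let $S_t$ be the operator which multiplies a measure in the variable $y\geq 0$ by the factor $e^{\Rb(y)-\Rb(y+t)}\leq1$, and then shifts it by $t$ to the right. Solving \eqref{eq:w} along characteristics yields the Duhamel formula
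\begin{equation}\label{eq:duh}
w(t)=S_{t-s}w(s)+\int_s^tS_{t-\tau}\,\mu(\tau)\,d\tau,\qquad 0\leq s\leq t,
\end{equation}
in which the Dirac mass contributes the usual boundary term $j(t-x)e^{-\Rb(x)}\mathbf 1_{x<t-s}$.

\begin{prop}[One-sided estimate]\label{prop:one}
We have $\mu(t)=F(t)B(t)$, where $B(t)$ is a probability measure such that $B(t)\geq\theta\,\delta_0$, with $\theta=1/(1+\gamma)$. For either choice of sign,
\begin{equation}\label{eq:one}
D(t)\leq\|S_{t-s}w_\pm(s)\|_1+\int_s^tF_\pm(\tau)\,d\tau,\qquad 0\leq s\leq t .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{as:inh}, $g(t,\cdot)$ has the sign of $j(t)$, and by \eqref{as:r}, $\|g(t)\|_1\leq\gamma|j(t)|$. Hence \eqref{eq:F} shows that $\mu(t)$ has the sign of $F(t)$ and that
\begin{equation}\label{eq:jF}
|j|\leq|F|\leq(1+\gamma)|j| .
\end{equation}
We take $B=\mu/F$, and $B=\delta_0$ when $F=0$. In particular $\|\mu_\pm\|_1=F_\pm$. To get \eqref{eq:one}, take the positive or the negative part of \eqref{eq:duh} and integrate in $x$.
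\end{proof}

The bound on $|I-\Ib|$ in Theorem~\ref{th:main} is the inequality $|j|\leq|F|\leq r_MD$.

\subsection{Exponential convergence}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{th:main} (i)]
Suppose $\rb\geq r_0\geq0$. Given $s$, choose the sign for which $F_\pm(s)=0$. Since $F$ is continuous, \eqref{eq:one} gives
\[
D(s+h)\leq e^{-r_0h}D(s)+o(h)\qquad\text{as } h\downarrow0 .
\]
The continuous function $e^{r_0t}D(t)$ thus has a non-positive upper right derivative at every point, and so it is non-increasing.
\end{proof}

The choice $r_0=0$ shows that $D$ is always non-increasing.

\subsection{Convergence for rates which may vanish}

The next lemma says that $F$ cannot keep a substantial amount of both signs in time windows of a fixed length.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $L>0$ and $W_\pm(s)=\int_s^{s+L}F_\pm(\tau)\,d\tau$. Then
\[
\int_0^\infty\min\big(W_+(s),W_-(s)\big)\,ds<\infty .
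\]
\end{lemma}

\begin{proof}
\textbf{First step. A renewal equation.} We integrate \eqref{eq:duh}, with $s=0$, against $\rb$ and find
\[
F=F_0+\K F,\qquad F_0(t)=\langle S_tw(0),\rb\rangle,\qquad \K f(t)=\int_0^t\langle S_{t-\tau}B(\tau),\rb\rangle\,f(\tau)\,d\tau .
\]
Because $\Rb(\infty)=\infty$, for each $y\geq0$ the function
\[
t\mapsto\langle S_t\delta_y,\rb\rangle=\rb(y+t)\,e^{\Rb(y)-\Rb(y+t)}
\]
is a probability density on $(0,\infty)$. By Fubini's theorem, $\int_0^\infty|F_0|\,dt\leq\|w(0)\|_1\leq2$, and the positive operator $\K$ has norm at most $1$ on $L^1(0,T)$ for every $T$.

\medskip\noindent
\textbf{Second step. Overlap of the two signs.} For $m\geq1$, we have $F-\K^mF=\sum_{i<m}\K^iF_0$. We use the identity $2\min(a,b)=a+b-|a-b|$ and obtain, with norms in $L^1(0,T)$,
\[
2\int_0^T\min(\K^mF_+,\K^mF_-)\,dt=\big\|\K^m|F|\big\|-\|\K^mF\|\leq\|F\|-\|\K^mF\|\leq\|F-\K^mF\|\leq2m .
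\]
Therefore $\min(\K^mF_+,\K^mF_-)$ is integrable on $(0,\infty)$.

\medskip\noindent
\textbf{Third step. Choice of $m$.} Let $p=\rb e^{-\Rb}$, a bounded probability density, extended by $0$ on $(-\infty,0)$. Since $B\geq\theta\delta_0$, we have $\K^mf\geq\theta^mp^{*m}*f$ for $f\geq0$. The function $p*p$ is continuous with integral $1$, hence positive on some interval $(\alpha,\beta)$. Then $p^{*2\ell}$ is continuous and positive on $(\ell\alpha,\ell\beta)$. Taking $m=2\ell$ with $\ell(\beta-\alpha)>L$, we find $a\geq0$ and $\eta>0$ such that $\theta^mp^{*m}\geq\eta$ on $[a,a+L]$. Consequently
\[
\K^mF_\pm(s+a+L)\geq\eta\,W_\pm(s),\qquad s\geq0,
\]
and the second step concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (ii)]
As $D$ is non-increasing, we only have to exclude that $D(t)\geq2\delta>0$ for all $t$. Suppose this holds, and choose $L>0$ such that $\int_L^\infty\nb\,dx\leq\delta$.

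We first use \eqref{eq:one} with the minus sign and $t=s+L$. Since $w_-\leq\nb$ and $S_L\nb=\nb\,\mathbf 1_{x>L}$, it gives
\[
2\delta\leq\delta+W_-(s),\qquad s\geq0 .
\]
As $W_+\leq r_ML$, it follows that $\min(W_+,W_-)\geq c\,W_+$ for some $c>0$. By Lemma~\ref{lem:cancel}, $W_+$ is integrable on $(0,\infty)$, and thus so is $F_+$.

We next use \eqref{eq:one} with the plus sign, and let $t\to\infty$ with $s$ fixed. Since $\Rb(\infty)=\infty$, the term $\|S_{t-s}w_+(s)\|_1$ tends to $0$ by dominated convergence. Hence
\[
2\delta\leq\int_s^\infty F_+(\tau)\,d\tau,\qquad s\geq0,
\]
which is false for large $s$.
\end{proof}

\section{The limit of large delays}\label{sec:delay}

We now prove the convergence statement of \cite[Theorem 3.4]{PRS}, which does not require inhibition. When $r\geq r_0>0$, the function $\Phi$ maps $[0,r_M]$ continuously into $[r_0,r_M]$. We define
\[
J_0=I_\ini,\qquad J_{k+1}=\Phi(J_k),\qquad \nb_k=J_{k+1}\,e^{-R(\cdot,J_k)} .
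\]

\begin{theorem}[Convergence to the iterates of $\Phi$]\label{th:iter}
Assume \eqref{as:r} and $r\geq r_0>0$. For each $k\geq0$ there is a constant $C_k$, independent of $d$, such that the solution of Eq.~\eqref{eq:Ed} satisfies
\[
\int_{kd}^{(k+1)d}\Big(\|n(t)-\nb_k\|_1+|I(t)-J_{k+1}|\Big)\,dt\leq C_k .
\]
\end{theorem}

\begin{proof}
On $[kd,(k+1)d]$, we use the notation of Section~\ref{sec:inh} with
\[
\rb=r(\cdot,J_k),\qquad w=n-\nb_k,\qquad j=I-J_{k+1},\qquad g=\big(\rb-r(x,I(t-d))\big)\,n .
\]
Then \eqref{eq:F} and \eqref{eq:duh} still hold, and $\|g(t)\|_1\leq\gamma|I(t-d)-J_k|$. The source no longer has a sign, but \eqref{eq:F} gives $\|\mu_\pm\|_1=j_\pm+\|g_\pm\|_1\leq F_\pm+\|g\|_1$. Thus \eqref{eq:one} holds with $F_\pm+\|g\|_1$ in place of $F_\pm$. As in Section~\ref{sec:exp}, choosing the sign at each time shows that
\[
D(t)+\int_{kd}^t\big(r_0D(\tau)-\|g(\tau)\|_1\big)\,d\tau\quad\text{is non-increasing.}
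\]
Set $a_k=\int_{(k-1)d}^{kd}|I-J_k|\,dt$ and $b_k=\int_{kd}^{(k+1)d}D\,dt$. Using $0\leq D\leq1$ and $|j|\leq r_MD+\|g\|_1$, we obtain
\[
r_0b_k\leq1+\gamma a_k,\qquad a_{k+1}\leq r_Mb_k+\gamma a_k .
\]
Since $a_0=0$, each $a_k$ and each $b_k$ is bounded independently of $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:delay}]
The two values are found as in \cite{PRS}. The map $\Psi=\Phi\circ\Phi$ satisfies $\Psi(0)>0$, $\Psi(\Ib)=\Ib$ and $\Psi'(\Ib)>1$, so it has a fixed point $I^-\in(0,\Ib)$. As $\Phi$ is non-increasing, $I^+:=\Phi(I^-)\geq\Ib$, and the inequality is strict because $\Phi(I^+)=I^-\neq\Ib$. For $I_\ini=I^\pm$, the sequence $(J_k)$ has period $2$. We set $n_{\mathrm{per}}(t)=\nb_k$ on $[kd,(k+1)d)$. By Theorem~\ref{th:iter}, the quantity to be estimated is at most $\frac1d\sum_{0\leq k<A}C_k$.
\end{proof}

\section{Conclusion and discussion}

Inhibition enters the convergence proof only through the sign of the source in \eqref{eq:w}. Its strength enters only through the constant $\theta$, which does not affect the exponential rate in (i).

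When $r$ may vanish, convergence comes from the spreading of the times between discharges, and not from a strict nonlinearity. In particular, part (ii) includes rates independent of $I$, for which it is the classical $L^1$ convergence of the renewal equation with a bounded rate. The argument gives no rate of decay in (ii), and we have not considered the distributed birth terms or the systems of \cite[Section 4]{PRS}.

\section{Appendix: existence of solutions}

The proofs above apply to any solution. For completeness, we check that under \eqref{as:r} and \eqref{as:inh}, Eq.~\eqref{eq:E} has exactly one.

Let $\mathcal P$ be the set of probability densities. For $f\in\mathcal P$, the continuous map $J\mapsto J-\int r(x,J)f\,dx$ increases with slope at least $1$, is non-positive at $0$ and non-negative at $r_M$. It has a unique zero $I[f]$, and $|I[f]-I[\tilde f]|\leq r_M\|f-\tilde f\|_1$. The measure
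\[
\nu[f]=I[f]\,\delta_0+\big(r_M-r(x,I[f])\big)f\,dx
\]
is non-negative with mass $r_M$, and $f\mapsto\nu[f]$ is Lipschitz with constant $(2+\gamma)r_M$. Let $S^M_t$ be the operator $S_t$ built with the constant rate $r_M$. Then Eq.~\eqref{eq:E} is equivalent to
\[
n(t)=S_t^Mn_\ini+\int_0^tS^M_{t-\tau}\,\nu[n(\tau)]\,d\tau .
\]
The right-hand side maps $C([0,T];\mathcal P)$ into itself and is a strict contraction when $(2+\gamma)r_MT<1$. Iterating in time gives a unique global solution. For Eq.~\eqref{eq:Ed}, the same argument applies on successive intervals of length $d$, on which the rate is already known, and \eqref{as:inh} is not needed.

\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen, \emph{Applied Probability and Queues}, 2nd edition, Springer, New York, 2003.

\bibitem{Bha} D. Bhattacharya, Global contraction and relaxation in inhibitory noisy integrate-and-fire networks, arXiv:2612.15302 (2026).

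\bibitem{CCR} M. J. C\'aceres, J. A. Ca\~nizo and A. Ramos-Lora, Sequence of pseudoequilibria describes the long-time behavior of the nonlinear noisy leaky integrate-and-fire model with large delay, arXiv:2403.00971 (2024).

\bibitem{CCT} M. J. C\'aceres, J. A. Ca\~nizo and N. Torres, Comparison principles and asymptotic behavior of delayed age-structured neuron models, arXiv:2502.13553 (2025).

\bibitem{CY} J. A. Ca\~nizo and H. Yolda\c{s}, Asymptotic behaviour of neuron population models structured by elapsed-time, \emph{Nonlinearity} 32 (2019), 464--495.

\bibitem{CT} M. G. Crandall and L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.

\bibitem{Gab} P. Gabriel, Measure solutions to the conservative renewal equation, arXiv:1704.00582 (2017).

\bibitem{MQW} S. Mischler, C. Qui\~ninao and Q. Weng, Weak and strong connectivity regimes for a general time elapsed neuron network model, \emph{J. Stat. Phys.} 173 (2018), 77--98.

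\bibitem{PPS1} K. Pakdaman, B. Perthame and D. Salort, Dynamics of a structured neuron population, \emph{Nonlinearity} 23 (2010), 55--75.

\bibitem{PPS2} K. Pakdaman, B. Perthame and D. Salort, Relaxation and self-sustained oscillations in the time elapsed neuron network model, \emph{SIAM J. Appl. Math.} 73 (2013), 1260--1279.

\bibitem{PRS} B. Perthame, C. Rieutord and D. Salort, Strongly nonlinear age structured equation, time-elapsed model and large delays, arXiv:2503.09157 (2025). Statement numbers refer to the arXiv text.

\bibitem{RS} C. Rieutord and D. Salort, Asymptotic dynamics of inhibitory networks for the NNLIF model in the large-delay limit, arXiv:2606.17611 (2026).

\bibitem{TCPS} N. Torres, M. J. C\'aceres, B. Perthame and D. Salort, An elapsed time model for strongly coupled inhibitory and excitatory neural networks, \emph{Physica D} 425 (2021), 132977.

\end{thebibliography}

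\end{document}
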